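# A short proof of the Glasner–King equivalence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasner and King proved that a dynamical property is meager, residual or Baire measurable among the measure-preserving actions of a countable group exactly when it is so among the shift-invariant measures. We give a short proof. The map sending a measurable function and an action to the law of the resulting process preserves Baire category, and a generic measurable function is almost everywhere injective. The proof works for every perfect Polish alphabet.

## 1. The theorem and its history

Let Γ be a countable group with identity e, and let X = [0,1] with Lebesgue measure m. Let 𝔸 be the space of measure-preserving actions T = (T^γ) of Γ on X, modulo null sets. It carries the coarse topology: Tₙ → T if

$$m(T_n^{-\gamma}E\,\triangle\, T^{-\gamma}E)\to0\quad\text{for all }\gamma\in\Gamma\text{ and all Borel }E\subset X .$$

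Here $T^{-\gamma}$ means $(T^\gamma)^{-1}$.

Let K be a nonempty Polish space without isolated points. The group acts on $K^\Gamma$ by the shift $(\sigma^\alpha y)(\gamma)=y(\gamma\alpha)$. Let 𝕄 be the space of shift-invariant Borel probability measures on $K^\Gamma$, with the topology of weak convergence.

A *dynamical property* P is any isomorphism-invariant class of measure-preserving Γ-actions on standard probability spaces. No measurability is assumed. Put

$$P_{\mathbb A}=\{T\in\mathbb A: T\in P\},\qquad P_{\mathbb M}=\{\nu\in\mathbb M:(K^\Gamma,\nu,\sigma)\in P\}.$$

A set is *Baire* if it differs from an open set by a meager set.

**Theorem.** *For every dynamical property P, the set $P_{\mathbb A}$ is meager (respectively residual, Baire) in 𝔸 if and only if $P_{\mathbb M}$ is meager (respectively residual, Baire) in 𝕄.*

**Corollary (zero–one law).** *If either set is Baire, then both are meager or both are residual.*

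### Previous results

For K the circle, the Theorem is the Equivalence Theorem of Glasner and King [GK]. Rudolph [R] independently obtained essentially the same result for Γ = ℤ. Bowen, Hartman and Tamuz [BHT] extended the correspondence of generic properties to perfect Polish alphabets and to stationary actions. The zero–one law was proved in [GK] for groups having an action with dense conjugacy class. Glasner, Thouvenot and Weiss [GTW], and independently Hjorth, showed that every countable group has such an action.

The proof in [GK] constructs a homeomorphism from ℍ × 𝔸 onto a residual subset of 𝕄, where ℍ is a group of circle homeomorphisms. This requires:

1. proving that measures with nonatomic, fully supported marginal are residual, by two G_δ computations and a convolution argument;
2. characterizing the "graph" measures and proving that they form a dense G_δ among these;
3. proving that two maps and both of their inverses are continuous;
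4. transferring category to residual subspaces and, by the Kuratowski–Ulam theorem, across a product.

The topological analogue of the theorem is also proved by embedding a product as a residual set ([H], [FKSV, Appendix C]).

For ℤ, Foreman, Rudolph and Weiss gave a general criterion for two settings to have the same generic properties ([F]; see [GH, §2]). To apply it, one must construct a continuous, isomorphism-preserving coding map into 𝔸 and prove that generic isomorphism classes are dense in its domain.

### What is new

The contribution is the proof. We replace ℍ by the space L of *all* measurable functions X → K and use the two maps

$$\mathbb A\ \longleftarrow\ L\times\mathbb A\ \longrightarrow\ \mathbb M .$$

The first is the projection. The second takes the law of the process, and is onto but far from injective.

Giving up injectivity removes most of the work. No special class of measures has to be identified, and no inverse map has to be constructed. Items 1–3 are replaced by one matching of finite partitions (Lemma 2) and a short observation about functions that involves no dynamics (Lemma 3). Item 4 is replaced by Lemma 1. The proof uses no order, group structure or compactness of K, and no Rokhlin lemma or dense conjugacy class.

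Several ingredients have precedents. The auxiliary product factor and the matching of partitions occur in [GK]; for the latter see also [K2, §10]. Laws of processes with arbitrary observables are used in the theory of weak containment [AbW, T]. Lemma 1 is a standard type of statement about category-preserving maps [MT], and we include its proof. Lemma 3 is akin to the generic invertibility results of [AkW].

## 2. Preliminaries

Fix a complete compatible metric d ≤ 1 on K. Let L be the space of Borel maps X → K modulo null sets, with the metric

$$\rho(f,g)=\int d(f(x),g(x))\,dm(x)$$

of convergence in measure. The spaces 𝔸, 𝕄 and L are Polish, and the simple (finite-valued) functions are dense in L ([K1, §17], [K2, §§10, 19]).

Besides Baire's theorem, we use three textbook facts.

- **Isomorphism theorem** [K1, 17.41]. Every nonatomic standard probability space is isomorphic to (X,m). Hence two finite partitions of such spaces whose corresponding cells have equal measure are matched by an isomorphism.
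- **Portmanteau theorem** [K1, 17.20]. If νₙ → ν weakly and C is a Borel set with ν(∂C) = 0, then νₙ(C) → ν(C).
- **Analytic sets are Baire** [K1, 21.6]. The image of a Borel set under a continuous map of Polish spaces is Baire.

We also need two simple observations.

**(A)** *For every finite Borel partition 𝒬 of X, the simple functions whose level sets refine 𝒬 are dense in L.*

Indeed, cut the level sets of a simple function along 𝒬 and move the values on the pieces slightly apart. This is our only use of the assumption that K has no isolated points.

**(B)** *Every neighborhood of T in 𝔸 contains a set*

$$N=\{S\in\mathbb A:\ |m(A\cap S^{-\gamma}A')-m(A\cap T^{-\gamma}A')|<\varepsilon\ \text{ for all }A,A'\in\mathcal Q,\ \gamma\in F\},$$

*where 𝒬 is a finite Borel partition, F ⊂ Γ is finite, and ε > 0.*

Indeed, for $D=T^{-\gamma}E$ we have

$$m(S^{-\gamma}E\,\triangle\, D)=m(D^c\cap S^{-\gamma}E)+m(D\cap S^{-\gamma}E^c),$$

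and both terms vanish at S = T. Let 𝒬 be generated by the finitely many sets D and E that define a basic neighborhood, and take ε small.

## 3. Proof of the Theorem

Call a map *feebly open* if the image of every nonempty open set has nonempty interior.

**Lemma 1.** *Let p: Z → W be a continuous, feebly open surjection of Polish spaces. A set B ⊂ W is meager (residual, Baire) if and only if p⁻¹B is.*

*Proof.* By feeble openness, the preimage of a closed nowhere dense set is closed and nowhere dense. So preimages of meager sets are meager, and preimages of Baire sets are Baire.

Next, a *Baire* set B with meager preimage is meager. For if B differs from an open set V by a meager set, then p⁻¹V is open and meager, hence empty. Since p is onto, V is empty.

It remains to show that B is Baire whenever p⁻¹B is. Choose Borel sets C ⊂ p⁻¹B and C′ ⊂ Z ∖ p⁻¹B with residual union. Their images pC ⊂ B and pC′ ⊂ W ∖ B are analytic. Thus R = W ∖ (pC ∪ pC′) is Baire and has meager preimage, so it is meager. Since pC ⊂ B ⊂ pC ∪ R, the set B is Baire. ∎

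For (f,T) ∈ L × 𝔸, define

$$f_T:X\to K^\Gamma,\quad f_T(x)=\big(f(T^\gamma x)\big)_{\gamma\in\Gamma},\qquad\text{and}\qquad \pi(f,T)=(f_T)_*m .$$

The map $f_T$ intertwines T and σ, so π(f,T) ∈ 𝕄. For any automorphism φ of (X,m), the *conjugate pair* (fφ⁻¹, φTφ⁻¹) has the same image under π.

**Lemma 2.** *The map π: L × 𝔸 → 𝕄 is a continuous, feebly open surjection.*

*Proof. Continuity.* Let (fₙ,Tₙ) → (f,T). For every simple h,

$$\rho(f_nT_n^\gamma,\,fT^\gamma)\le\rho(f_n,h)+\rho(hT_n^\gamma,\,hT^\gamma)+\rho(h,f).\tag{1}$$

The middle term tends to 0, and h may be taken arbitrarily close to f. So $(f_n)_{T_n}\to f_T$ in measure, and therefore in law.

*Surjectivity.* Given ν ∈ 𝕄, consider the action σ × id on the nonatomic space $(K^\Gamma\times X,\nu\times m)$. The function (y,x) ↦ y(e) generates a process with law ν. Transfer this function and this action to X by the isomorphism theorem.

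*Feeble openness.* A nonempty open set U ⊂ L × 𝔸 contains a product O × N, where O is nonempty and open and N is given by T, 𝒬, F, ε as in (B). By (A), choose a simple f ∈ O, with distinct values a₁,…,a_k, whose level sets A₁,…,A_k refine 𝒬.

We claim that π(U) is a neighborhood of ν = π(f,T). It suffices to show that every sequence νₙ → ν eventually lies in π(U).

By surjectivity, write νₙ = π(gₙ,Sₙ). Put

$$B_i=\{a\in K: d(a,a_i)<d(a,a_j)\text{ for all }j\ne i\},\qquad C_i^n=g_n^{-1}B_i .$$

The Bᵢ are disjoint open neighborhoods of the aᵢ, so their boundaries contain no value of f. The cylinder {y : y(e) ∈ Bᵢ, y(γ) ∈ Bⱼ} therefore has ν-null boundary, and the portmanteau theorem gives

$$m(C_i^n\cap S_n^{-\gamma}C_j^n)\to m(A_i\cap T^{-\gamma}A_j)\qquad\text{for all }i,j,\gamma.\tag{2}$$

In particular, $m(C_i^n)\to m(A_i)$. Choose an automorphism φₙ that, for each i, carries a subset of $C_i^n$ of measure $\min\{m(C_i^n),m(A_i)\}$ into Aᵢ. Replace (gₙ,Sₙ) by its conjugate under φₙ. This preserves νₙ and (2), and now

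$$m(C_i^n\,\triangle\, A_i)\to0\qquad\text{for all }i.\tag{3}$$

Since Sₙ preserves m, (2) and (3) give

$$m(A_i\cap S_n^{-\gamma}A_j)\to m(A_i\cap T^{-\gamma}A_j).\tag{4}$$

The Aᵢ refine 𝒬, so Sₙ ∈ N for large n.

Finally, let $u(a)=\min_i d(a,a_i)$, a bounded continuous function on K. Since νₙ → ν, we have ∫u∘gₙ dm → ∫u∘f dm = 0. On each set $A_i\cap C_i^n$ we have d(gₙ,f) = u∘gₙ. Hence

$$\rho(g_n,f)\le\int u\circ g_n\,dm+\sum_i m(A_i\setminus C_i^n)\to0 .$$

Thus (gₙ,Sₙ) ∈ O × N ⊂ U for large n, as required. ∎

**Lemma 3.** *There is a residual set G ⊂ L such that, for all f ∈ G and T ∈ 𝔸, the map $f_T$ is an isomorphism from (X,m,T) to $(K^\Gamma,\pi(f,T),\sigma)$.*

*Proof.* Let Gₙ be the set of f ∈ L such that

$$\int|\psi(f(x))-x|\,dm(x)<2^{-n}\quad\text{for some continuous }\psi:K\to[0,1].$$

For fixed ψ the integral is continuous in f, so Gₙ is open. It contains every simple function whose level sets Aᵢ have diameter less than 2⁻ⁿ: choose a continuous ψ sending each value aᵢ to a point of Aᵢ. By (A), Gₙ is dense.

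Put G = ⋂Gₙ. If f ∈ G, with witnesses ψₙ, then the errors are summable, so ψₙ(f(x)) → x almost everywhere. The Borel map y ↦ lim sup ψₙ(y(e)) thus recovers x from $f_T(x)$ for almost every x. So the factor map $f_T$ is an isomorphism. ∎

**Proof of the Theorem.** Let q: L × 𝔸 → 𝔸 be the projection, a continuous open surjection. By Lemma 3, the sets $q^{-1}P_{\mathbb A}$ and $\pi^{-1}P_{\mathbb M}$ agree on the residual set G × 𝔸. So one is meager, residual or Baire exactly when the other is. Apply Lemma 1 to q and, by Lemma 2, to π. ∎

## 4. The zero–one law

For completeness we include the known argument by products of actions; compare [GTW] and [K2, Theorem 10.7].

**Proof of the Corollary.** By the Theorem it suffices to treat $P_{\mathbb A}$. Suppose it is Baire but neither meager nor residual. Then it is residual in some nonempty open set V₁ and meager in some nonempty open set V₂.

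Choose T₁ ∈ V₁ and T₂ ∈ V₂, and let 𝒬 be the partition given by (B) for T₁ and V₁. Take an isomorphism X × X → X sending A × X to A for each A ∈ 𝒬. It carries T₁ × T₂ to an action in V₁. By symmetry, T₁ × T₂ also has a copy in V₂. Hence some conjugate of V₁ meets V₂.

Conjugation is a homeomorphism of 𝔸 preserving $P_{\mathbb A}$. So $P_{\mathbb A}$ is both residual and meager in a nonempty open set, contradicting Baire's theorem. ∎

## 5. Stationary actions

The proof in §3 also gives the correspondence principle of [BHT].

Let κ be a probability measure on Γ whose support generates Γ as a semigroup. Replace 𝕄 by the space of measures satisfying $\sum_\gamma\kappa(\gamma)\sigma^\gamma_*\nu=\nu$. Replace 𝔸 by the space of nonsingular actions satisfying $\sum_\gamma\kappa(\gamma)T^\gamma_*m=m$. Give the latter the *very weak topology*, generated by the functions $T\mapsto m(A\cap T^{-\gamma}E)$. Both spaces are Polish [BHT]. By the identity in the proof of (B), convergence of actions has the same description as in §1.

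Iterating the stationarity equation gives

$$m(T^{-\gamma}E)\le c_\gamma\, m(E),\qquad c_\gamma=1/\kappa^{*r}(\gamma),$$

for any r with $\kappa^{*r}(\gamma)>0$. The constant does not depend on T.

The only estimates in §3 that use invariance of m are (1) and (4), and a factor $c_\gamma$ in their error terms is harmless. Stationarity is preserved by factors, by products with a trivial action, and by measure-preserving isomorphisms. So the Theorem holds for stationary actions and measures, with the same proof.
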